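\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\w}[1]{\mathtt{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal Dehn fillings and small strictly convex 4-manifolds]{Minimal convex projective Dehn fillings\\ and small strictly convex 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

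\begin{document}

\begin{abstract}
Every positive even integer is the Euler characteristic of a closed orientable convex projective four-manifold obtained by Dehn filling a one-cusped hyperbolic manifold along an analytic path of projective cone-manifolds. No other value is possible. We also build closed orientable strictly convex projective four-manifolds with any even Euler characteristic greater than two.
\end{abstract}

\maketitle

\section{Introduction}

Closed hyperbolic 4-manifolds of small volume, or equivalently of small Euler characteristic, are hard to find. Convex projective manifolds share many of their properties and are more flexible, so it is natural to ask how small they can be.

\medskip

A domain $\Omega\subset\R\mathbb P^n$ is \emph{properly convex} if it is convex and bounded in some affine chart, and \emph{strictly convex} if in addition $\partial\Omega$ contains no segment. The quotient of such a domain by a discrete group of projective transformations is a \emph{convex} (resp. \emph{strictly convex}) \emph{projective orbifold}, and a manifold if the action is free. Lee, Marquis and Riolo \cite[Theorem A]{LMR} built a closed orientable convex projective 4-manifold with $\chi=12$ by Dehn filling the ten cusps of a hyperbolic manifold.

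\medskip

Our first result lowers $12$ to the optimal value $2$, and needs only one cusp.

\begin{theointro}\label{thm:A}
For every integer $k\geq1$, there is a closed orientable convex projective $4$-manifold $X$ containing a totally geodesic $2$-torus $T$ such that:
\begin{enumerate}
\item\label{A:hyp} The manifold $M=X\smallsetminus T$ has a complete finite-volume hyperbolic structure with exactly one cusp, whose section is a $3$-torus.
\item\label{A:chi} $\chi(X)=\chi(M)=2k$.
\item\label{A:rel} The group $\pi_1X$ is hyperbolic relative to $\pi_1T\cong\Z^2$.
\item\label{A:cone} There is an analytic path $\theta\mapsto\sigma_\theta$, $\theta\in(0,2\pi]$, of projective cone-manifold structures on $X$ with cone angle $\theta$ along $T$. It ends at the convex projective structure of $X$, and tends to the hyperbolic structure of $M$ as $\theta\to0$.
\item\label{A:orb} For each integer $q\geq1$, the structure $\sigma_{2\pi/q}$ underlies a convex projective orbifold.
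\end{enumerate}
\end{theointro}

Our second result shows that small Euler characteristic does not require any $\Z^2$ in the fundamental group.

\begin{theointro}\label{thm:B}
For every integer $k\geq2$, there is a closed orientable strictly convex projective $4$-manifold $Y$ with $\chi(Y)=2k$. In particular, $\pi_1Y$ is Gromov-hyperbolic.
\end{theointro}

\subsection*{Cone-manifolds and Dehn filling}

As in \cite{LMR}, a submanifold is \emph{totally geodesic} if it develops locally into projective subspaces, and a path is \emph{analytic} if the holonomy representations of the induced structures on $M$ can be chosen analytic in $\theta$. Here they are analytic on the closed interval $[0,2\pi]$.

Theorem \ref{thm:A} realises all the possible Euler characteristics. Indeed, filling along tori or Klein bottles does not change $\chi$, which is positive for a finite-volume hyperbolic 4-manifold by the Gauss--Bonnet theorem. Moreover, a closed orientable projective 4-manifold has zero signature by work of Avez and Kobayashi, so its Euler characteristic is even (see \cite[Section 2.2]{RSS}).

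\subsection*{New features of the results}

Riolo, Seppi and Slavich \cite[Theorem 1.3]{RSS} recently realised every positive even integer as the Euler characteristic of a closed orientable convex projective 4-manifold, and Tamburelli \cite{Ta} excluded negative values. The manifolds of \cite{RSS} are obtained by gluing a hyperbolic piece to itself along flat 3-manifolds. Their fundamental groups thus contain $\Z^3$, unlike ours. The second question in the introduction of \cite{RSS} asks whether the same values are attained by manifolds of the types found in \cite{Be2,BV,CLM,K}. Theorem \ref{thm:A} answers it affirmatively for the Dehn fillings of \cite{CLM}, among which the only positive value previously known was $12$.

Two features of the manifold of \cite{LMR} are not reproduced here: its filling curves of length $6$, and its second family of tori.

\subsection*{Divisible convex domains}

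A group \emph{divides} a properly convex domain if it acts on it properly and cocompactly. By Benoist \cite[Th\'eor\`eme 1.1]{Be1}, the domain is then strictly convex if and only if the group is Gromov-hyperbolic. The smallest closed orientable strictly convex projective 4-manifolds that we know of in the literature are the hyperbolic ones of Conder--Maclachlan \cite{CM} and Long \cite{L}, with $\chi=16$. The non-hyperbolic examples of Benoist \cite{Be2} and Kapovich \cite{K} involve finite covers of unspecified degree. Theorem \ref{thm:B} brings the bound down to $4$. It misses exactly one positive even value, which we have not been able to settle.

\begin{question}
Is there a closed orientable strictly convex projective $4$-manifold with $\chi=2$?
\end{question}

\subsection*{On the proofs}

Both families of manifolds cover Coxeter polytopes that are combinatorially the product of a triangle and a polygon. The covers are given by explicit permutations, and all the verifications can be done by hand.

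For Theorem \ref{thm:A}, the polytopes are not new. We use a hyperbolic pyramid of Tumarkin \cite{Tu} and its fillings by Choi, Lee and Marquis \cite{CLM}, whose construction was inspired by \cite{Be2}. What is new is a cover of the least possible degree. We obtain it by pairing the six boundary components of a manifold with symmetry group $\mathfrak S_6$. Similar pairings appear in \cite{RSS}, and were used to build one-cusped hyperbolic manifolds in \cite{KM,KS}. The passage from polytopes to cone-manifolds follows \cite{LMR}.

For Theorem \ref{thm:B}, the following picture guided us, although the proof does not rely on it. We pair the facets of a hyperbolic hypercube with truncated vertices, and get a hyperbolic manifold with corners. We then glue $k+1$ copies of it in a chain, in the manner of Gromov and Thurston \cite{GT}, and close both ends by an involution. A cone angle greater than $2\pi$ appears, and projective bending removes it. The idea of correcting a cone angle by projective bending is due to Kapovich \cite{K}.

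\subsection*{Structure of the paper}

Section \ref{sec:prel} collects the tools. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}, respectively.

\section{Preliminaries}\label{sec:prel}

Throughout, $V=U\oplus E$ is a real vector space with $\dim U=3$ and $\dim E=2$, and $\Sb(V)\cong\Sb^4$ is its sphere of rays.

\subsection{Projective cone-manifolds}

Let $E_\theta$ be the Euclidean cone of angle $\theta$, with apex $0$. The quotient of $(U\times E_\theta)\smallsetminus\{(0,0)\}$ by positive dilations is a 4-sphere, with natural projective structures on $\Sb(U)$ and on its complement. A \emph{projective cone-manifold structure} with cone angle $\theta$ along a surface is an atlas modelled on this pair, whose transition maps are projective on both strata \cite[Section 2.1]{LMR}.

\subsection{Mirror polytopes}

A \emph{mirror polytope} is a properly convex polytope $P=\{\alpha_s\leq0,\ s\in S\}\subset\Sb(V)$, with one linear form $\alpha_s$ for each facet $s$, together with vectors $b_s$ such that $\alpha_s(b_s)=2$. For $s\neq t$, the numbers $\alpha_s(b_t)$ and $\alpha_t(b_s)$ are required to be both negative or both zero. The \emph{Cartan matrix} of $P$ is $(\alpha_s(b_t))$, and its \emph{reflections} are the maps $v\mapsto v-\alpha_s(v)b_s$.

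We call $P$ a \emph{Coxeter polytope} if, for $s\neq t$, the product $\alpha_s(b_t)\alpha_t(b_s)$ either equals $4\cos^2(\pi/m_{st})$ for an integer $m_{st}\geq2$, or is at least $4$, in which case $m_{st}=\infty$. Let $W$ be the Coxeter group with labels $m_{st}$. We write $W_J$ for the subgroup generated by $J\subset S$, and $W_x$ for the subgroup generated by the facets containing a point $x\in P$.

\begin{theorem}[Vinberg {\cite[Theorem 2]{V}}]\label{thm:vinberg}
The reflections of a Coxeter polytope $P$ define a faithful representation of $W$. The set $W\cdot P$ is convex, each of its orbits meets $P$ exactly once, and the stabiliser of $x\in P$ is $W_x$. The group $W$ acts properly on the interior $\Omega$ of $W\cdot P$, and $x\in P$ lies in $\Omega$ if and only if $W_x$ is finite.
\end{theorem}

\begin{corollary}\label{cor:div}
Suppose that $W$ is infinite and irreducible, that the $b_s$ span $V$, and that $W_x$ is finite for each vertex $x$. Then $\Omega$ is properly convex and $W$ divides it.
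\end{corollary}

\begin{proof}
We have $\Omega=W\cdot P$, so the action is cocompact. Let $L$ be the largest linear subspace in the closed cone over $\Omega$. It is $W$-invariant. If $L\neq0$, some $\alpha_s$ does not vanish on $L$, so $b_s\in L$. By irreducibility $L$ contains all the $b_t$, whence $L=V$ and $\Omega=\Sb(V)$. An infinite group cannot act properly on a sphere, so $L=0$.
\end{proof}

\subsection{Manifold covers}

If $W$ acts on a finite set $\Phi$, whose elements we call \emph{flags}, let $P(\Phi)$ be the quotient of $P\times\Phi$ obtained by identifying $(x,y)$ with $(x,sy)$ whenever $x$ lies in the facet $s$.

\begin{lemma}\label{lem:cover}
Let $P$ be a simple polytope as in Corollary \ref{cor:div}, and let $W$ act transitively on $\Phi$ with point stabiliser $\Gamma$. Then $\Omega/\Gamma=P(\Phi)$. Suppose moreover that $W_x$ acts freely on $\Phi$ for each vertex $x$, and that some function $\Phi\to\{\pm1\}$ is reversed by every generator. Then $P(\Phi)$ is a closed orientable convex projective manifold, with Euler characteristic $|\Phi|\cdot\chi(W)$. Here
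$$\chi(W)=\sum_J\frac{(-1)^{|J|}}{|W_J|},$$
where $J$ runs over the sets of facets with non-empty intersection, including $J=\varnothing$.
\end{lemma}

\begin{proof}
Both $\Omega/\Gamma$ and $P(\Phi)$ equal $(\Omega\times\Phi)/W$. The first hypothesis says that $\Gamma$ meets the conjugates of the groups $W_x$ trivially, so $\Gamma$ acts freely on $\Omega$. By the second, the elements of $\Gamma$ have even length, and so preserve the orientation. Finally, the face associated to $J$ gives $|\Phi|/|W_J|$ cells of dimension $4-|J|$.
\end{proof}

\subsection{Relative hyperbolicity}

A subset $J\subset S$ is \emph{spherical} if $W_J$ is finite. Two disjoint subsets are \emph{orthogonal} if they commute elementwise, and $J^\perp$ is the largest subset orthogonal to $J$. We need the following cases of the criterion recalled in \cite[Section 2.5]{LMR}.

\begin{theorem}[Moussong \cite{Mo}, Caprace \cite{Ca}]\label{thm:MC}
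Suppose that $S$ does not contain two orthogonal non-spherical subsets.
\begin{enumerate}
\item If $S$ contains no irreducible affine subset of rank at least $3$, then $W$ is Gromov-hyperbolic.
\item Let $K\subset S$ contain every irreducible affine subset of rank at least $3$, and contain $J^\perp$ for every irreducible non-spherical $J\subset K$. Then $W$ is hyperbolic relative to $W_K$.
\end{enumerate}
\end{theorem}

The proper subsets of an irreducible affine subset are spherical. To apply the theorem, it is therefore enough to list the minimal non-spherical subsets.

\subsection{The product of a triangle and a polygon}\label{sec:product}

Let $A$ be an irreducible $3\times3$ Cartan matrix with negative determinant and positive principal $2\times2$ minors. Choose a basis $b_1,b_2,b_3$ of $U$, define $\alpha_i\in U^*$ by $\alpha_i(b_j)=A_{ij}$, and let $z\in U^*$ be the third coordinate. Define $w\in U$ by $\alpha_i(w)=-\delta_{i3}$, and put
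$$\kappa=z(w)=\frac{4-A_{12}A_{21}}{|\det A|}.$$
The cofactors of $A$ are positive, so the entries of $A^{-1}$ are negative. Hence $z>0$ on the triangle $\Delta=\{\alpha_1,\alpha_2,\alpha_3\leq0\}\subset\Sb(U)$.

Let $\Pi\subset E$ be a compact convex polygon containing $0$. Each side $s$ is either \emph{outer}, given by an inequality $\xi_s\leq1$, or \emph{central}, given by $\xi_s\leq0$, where $\xi_s\in E^*$. Choose vectors $\eta_s\in E$ with $\xi_s(\eta_s)=2+\kappa$ for outer sides and $\xi_s(\eta_s)=2$ for central sides. Extend all the forms by zero to $V=U\oplus E$, and set
$$(\alpha_s,b_s)=(\xi_s-z,\ w+\eta_s)\ \text{ if $s$ is outer},\qquad(\alpha_s,b_s)=(\xi_s,\eta_s)\ \text{ if $s$ is central}.$$

\begin{lemma}\label{lem:product}
The inequalities $\alpha_i\leq0$ and $\alpha_s\leq0$ define a polytope $P\subset\Sb(V)$ with the combinatorics of $\Delta\times\Pi$. For sides $s,t$ and $i\in\{1,2,3\}$, we have
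$$\alpha_i(b_s)=\alpha_s(b_i)=\begin{cases}-\delta_{i3}&\text{if $s$ is outer},\\0&\text{otherwise},\end{cases}\qquad
\alpha_s(b_t)=\begin{cases}\xi_s(\eta_t)-\kappa&\text{if $s,t$ are outer},\\ \xi_s(\eta_t)&\text{otherwise}.\end{cases}$$
\end{lemma}

\begin{proof}
A non-zero vector $u+e\in U\oplus E$ satisfies the inequalities if and only if $[u]\in\Delta$ and $e\in z(u)\Pi$. So $[u+e]\mapsto([u],e/z(u))$ is a face-preserving homeomorphism $P\to\Delta\times\Pi$. The formulas follow from the definitions.
\end{proof}

For Coxeter polytopes of this kind, it is convenient to write
\begin{equation}\label{eq:chi}
\chi(W)=\sum_J(-1)^{|J|}c(J),\qquad c(J)=\sum_{I\subsetneq\{1,2,3\}}\frac{(-1)^{|I|}}{|W_{I\cup J}|},
\end{equation}
where $J$ is now empty, a side of $\Pi$, or a pair of consecutive sides.

\section{The proof of Theorem \ref{thm:A}}\label{sec:A}

We first describe a path of mirror polytopes issuing from a hyperbolic pyramid, and then a set of $720k$ flags. These give in turn $M$, $X$ and the cone-manifold structures.

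\subsection{Deforming the pyramid}

For $\beta\in[0,\pi/6)$, define $t=t(\beta)\geq1$ and $C_\beta$ by
$$\sqrt t-\frac1{\sqrt t}=\frac{\sqrt6\,\sin\beta}{\sqrt{1-4\sin^2\beta}},\qquad
C_\beta=\begin{pmatrix}
2&-t&-1&0&0&0\\
-1/t&2&-1&0&0&0\\
-1&-1&2&-1&0&0\\
0&0&-1&2&-1&0\\
0&0&0&-1&2&-2\cos\beta\\
0&0&0&0&-2\cos\beta&2
\end{pmatrix}.$$
The following is the first family of \cite{CLM}. We include a proof, since we need it for real values of the angle.

\begin{proposition}\label{prop:path}
There is an analytic path $P_\beta$, $\beta\in[0,\pi/6)$, of mirror polytopes with facets $1,\ldots,6$ and Cartan matrix $C_\beta$, such that:
\begin{enumerate}
\item For $\beta>0$, the polytope $P_\beta$ is as in Lemma \ref{lem:product}, where $\Pi$ is a triangle with outer side $4$ and central sides $5,6$.
\item The polytope $P_0$ is a finite-volume hyperbolic pyramid over a triangular prism. Its base is the facet $4$, and its apex is its only ideal vertex.
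\item The sets $P_\beta^*=P_\beta\smallsetminus\{\alpha_5=\alpha_6=0\}$ are identified with each other by face-preserving diffeomorphisms depending analytically on $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta>0$, and let $A$ be the upper left $3\times3$ block of $C_\beta$. Then $\det A=2-t-1/t$, so
$$2+\kappa=2+\frac3{t+1/t-2}=\frac1{2\sin^2\beta}.$$
Give $E$ a Euclidean product. Choose $\eta_5,\eta_6$ of squared norm $2$ with $\langle\eta_5,\eta_6\rangle=-2\cos\beta$, and put
$$\eta_4=-\frac{\eta_5+\cos\beta\cdot\eta_6}{2\sin^2\beta},\qquad\xi_s=\langle\eta_s,\cdot\,\rangle.$$
The products of $\eta_4$ with $\eta_4,\eta_5,\eta_6$ are $2+\kappa$, $-1$ and $0$. The set $\Pi=\{\xi_4\leq1,\ \xi_5\leq0,\ \xi_6\leq0\}$ is a triangle, with angle $\beta$ at the origin. Lemma \ref{lem:product} now gives (1).

The upper left $5\times5$ minor of $C_\beta$ is $-3(t+1/t)$, which never vanishes. We may therefore use $b_1,\ldots,b_5$ as a fixed basis. In it, the forms $\alpha_s$ and the vector $b_6$ are determined by $C_\beta$, and extend analytically to $\beta=0$.

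The matrix $C_0$ is symmetric, and defines on $V$ a form with $\alpha_s=\langle b_s,\cdot\,\rangle$. This form has negative determinant and is positive definite on the span of $b_1,b_3,b_4,b_5$, so it has signature $(4,1)$. The vector $\delta=b_1+b_2+b_3=b_5+b_6$ is isotropic. Since $\alpha_1,\ldots,\alpha_5$ are coordinates and $\alpha_1+\alpha_2+\alpha_3=\alpha_5+\alpha_6$, the polytope $P_0$ is a pyramid over a prism, with apex $[\delta]$. Each other vertex lies on four facets with positive definite Gram matrix, and has negative product with $\delta$. So these vertices lie in the copy of $\Hb^4$ whose boundary contains $[\delta]$. This proves (2).

For every $\beta$, the map
$$\Big([\alpha_1:\alpha_2:\alpha_3],\ [\alpha_5:\alpha_6],\ \frac{\alpha_4}{\alpha_5+\alpha_6}\Big)$$
is a diffeomorphism from $P_\beta^*$ onto the product of a triangle, a segment and $[0,\infty)$. This proves (3).
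\end{proof}

\subsection{The Coxeter group $W_m$}

For $m\in\{7,8,\ldots,\infty\}$, the polytope $P_{\pi/m}$ is a Coxeter polytope. Its group $W_m$ has generators $s_1,\ldots,s_6$ and labels
$$m_{12}=m_{13}=m_{23}=m_{34}=m_{45}=3,\qquad m_{56}=m,$$
the others being $2$. Let $K=\{1,2,3,5,6\}$. Then $(W_m)_K=\widetilde A_2\times D_m$, where $D_m=\langle s_5,s_6\rangle$ is dihedral of order $2m$.

\begin{proposition}\label{prop:Wm}
For $7\leq m<\infty$, Corollary \ref{cor:div} applies to $P_{\pi/m}$. The group $W_m$ is hyperbolic relative to $(W_m)_K$, and $\chi(W_m)=1/360$.
\end{proposition}

\begin{proof}
The vertices correspond to the sets $\{i,j,4,5\}$, $\{i,j,4,6\}$ and $\{i,j,5,6\}$ with $i<j\leq3$. Their types are $A_4$, $A_2\times A_2$, $A_3\times A_1$, $A_2\times A_1\times A_1$ and $A_2\times I_2(m)$, so they are spherical. The minimal non-spherical subsets are thus $\{1,2,3\}$, which is affine, and $\{4,5,6\}$, which is not. They are not orthogonal, and $\{1,2,3\}^\perp=\{5,6\}$. So Theorem \ref{thm:MC} applies.

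In \eqref{eq:chi}, we have $c(J)=0$ if $4\notin J$, because $1-\frac32+\frac36=0$. Moreover,
\begin{align*}
2c(\{4,6\})=c(\{4\})&=\tfrac12-\big(\tfrac24+\tfrac16\big)+\big(\tfrac1{12}+\tfrac2{24}\big)=0,\\
c(\{4,5\})&=\tfrac16-\big(\tfrac2{12}+\tfrac1{24}\big)+\big(\tfrac1{36}+\tfrac2{120}\big)=\tfrac1{360}.\qedhere
\end{align*}
\end{proof}

\subsection{The cusped hyperbolic manifold}

Fix $k\geq1$, and from now on put
$$m=15\cdot\mathrm{lcm}(2,k).$$
A \emph{word} is an ordering $y=y_1\cdots y_6$ of the six letters $\w A,\w B,\w C,\w a,\w b,\w c$. Let $\Phi$ be the set of the $720k$ pairs $(y,l)$, where $y$ is a word and $l\in\Z/k$. To each letter we associate a 4-cycle:
$$\tau_{\w A}=\tau_{\w a}^{-1}=(\w A\,\w a\,\w b\,\w c),\qquad\tau_{\w B}=\tau_{\w b}^{-1}=(\w B\,\w b\,\w c\,\w a),\qquad\tau_{\w C}=\tau_{\w c}^{-1}=(\w C\,\w c\,\w a\,\w b).$$
Put $\nu(\w A)=1$, $\nu(\w a)=-1$, and $\nu=0$ on the other letters.

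Let $s_1,\ldots,s_5$ fix $l$, and act on the \emph{positions} of the word by the transpositions
$$(1\,3),\qquad(2\,3),\qquad(3\,4),\qquad(4\,5),\qquad(5\,6).$$
Let $s_6$ apply $\tau_{y_6}$ to each \emph{letter} of the word, and add $\nu(y_6)$ to $l$. Then $s_6$ is an involution. It commutes with $s_1,\ldots,s_4$, since these do not move $y_6$. We thus have an action of $W_\infty$ on $\Phi$. Every generator reverses the sign of $y$, seen as a permutation. Let $r=s_5s_6$, where $s_6$ acts first.

\begin{lemma}\label{lem:cycle}
The group $D_\infty$ acts transitively on the $30$ possible endings $y_5y_6$, and the stabiliser of each is $\langle r^{15}\rangle$. For every flag, $r^{15}(y,l)=(vy,l\pm1)$, where $v$ is a double transposition of the first four positions, which may depend on $y$.
\end{lemma}

\begin{proof}
Starting from $y=\w{CabcBA}$ and applying $r$ five times, we get
$$\w{CabcBA}\mapsto\w{CbcAaB}\mapsto\w{CcaAbB}\mapsto\w{CaBAbc}\mapsto\w{bcBACa}\mapsto\w{abBcAC}.$$
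The relabelling $\gamma=(\w A\,\w C\,\w B)(\w a\,\w c\,\w b)$ commutes with the action of $W_\infty$ on words, and the last word is $v\gamma y$ with $v=(1\,3)(2\,4)$. As $v$ commutes with $r$, we have $r^{15}y=v^3\gamma^3y=vy$.

The last letters met during these fifteen steps are $\w A,\w B,\w B,\w c,\w a$ and their images under $\gamma$ and $\gamma^2$. So $\w A$ occurs three times and $\w a$ twice, and $l$ increases by $1$.

The endings $\w{BA},\w{aB},\w{bB},\w{bc},\w{Ca}$ represent the five $\gamma$-orbits of unordered pairs of letters. Hence $D_\infty$ is transitive on endings. The stabiliser of $\w{BA}$ has index $30$ and contains the normal subgroup $\langle r^{15}\rangle$ of index $30$, which proves the first claim.

Finally, $\widetilde A_2$ acts as the symmetric group $\mathfrak S_4$ of the first four positions, so $\widetilde A_2\times D_\infty$ is transitive on words. Its elements conjugate $r$ to $r^{\pm1}$, and the second claim follows.
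\end{proof}

In particular $r^m$ acts trivially, so the action descends to $W_m$.

\begin{proposition}\label{prop:free}
The group $\widetilde A_2\times D_\infty$ is transitive on $\Phi$, and its point stabilisers consist of pairs of translations. The vertex groups of $W_m$ act freely on $\Phi$.
\end{proposition}

\begin{proof}
Transitivity follows from Lemma \ref{lem:cycle}. Suppose that $(u,d)\in\widetilde A_2\times D_\infty$ fixes a flag. By the same lemma, $d=r^{15p}$ with $k\mid p$, and the image of $u$ in $\mathfrak S_4$ is $v^p$. This image lies in the Klein subgroup $V_4$. Now $s_1,s_2,s_3$ map to the three distinct involutions of $\mathfrak S_4/V_4\cong\mathfrak S_3$, so the map $\widetilde A_2\to\mathfrak S_3$ is the linear part. Hence $u$ is a translation.

Let $i<j\leq3$. If moreover $u\in\langle s_i,s_j\rangle$, then $u=1$, so $p$ is even and $d\in\langle r^m\rangle$. Thus $\langle s_i,s_j\rangle\times D_m$ acts freely. The group $\langle s_i,s_j,s_4,s_5\rangle$ embeds in the group of permutations of the positions, as $\mathfrak S_5$ or $\mathfrak S_3\times\mathfrak S_3$, so it acts freely. So does $\langle s_i,s_j,s_4\rangle\times\langle s_6\rangle$, because the first factor acts freely and fixes $y_6$, while $s_6$ changes $y_6$.
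\end{proof}

Let $\Gamma_\infty<W_\infty$ be the stabiliser of a flag. Each vertex group of $P_0$ other than that of the apex acts freely on $\Phi$. As in Lemma \ref{lem:cover},
$$M=\Hb^4/\Gamma_\infty=P_0^*(\Phi)$$
is therefore an orientable complete hyperbolic manifold of finite volume. Its cusps correspond to the orbits in $\Phi$ of the stabiliser $\widetilde A_2\times D_\infty$ of the apex. By Proposition \ref{prop:free} there is one cusp, and its section is a 3-torus.

\subsection{Topology of the filling}

By Lemma \ref{lem:cover} and Propositions \ref{prop:Wm} and \ref{prop:free},
$$X=P_{\pi/m}(\Phi)$$
is a closed orientable convex projective manifold with $\chi(X)=720k/360=2k$.

Let $T\subset X$ be the union of the copies of the ridge $\{\alpha_5=\alpha_6=0\}$, and let $\Lambda<\widetilde A_2\times D_m$ be the stabiliser of a flag. Since $D_m$ acts freely on $\Phi$, the group $\Lambda$ projects injectively to $\widetilde A_2$. Its image is a lattice of translations, by Proposition \ref{prop:free}. As $\widetilde A_2\times D_m$ is transitive on $\Phi$, the set $T$ is the quotient by $\Lambda$ of the plane tiled by $\widetilde A_2$. So $T$ is a single torus, with $\pi_1T=\Lambda$. It is embedded and totally geodesic, being locally the fixed set of a conjugate of $D_m$.

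By Proposition \ref{prop:path}.(3), the manifold $X\smallsetminus T=P^*_{\pi/m}(\Phi)$ is piecewise diffeomorphic to $M$. In dimension four, this implies that they are diffeomorphic. Since $\chi(T)=0$, items \eqref{A:hyp} and \eqref{A:chi} follow.

The finite-index subgroup $\pi_1X<W_m$ is hyperbolic relative to its intersections with the conjugates of $(W_m)_K$, by Proposition \ref{prop:Wm}. By transitivity, these intersections are all conjugate to $\Lambda$ in $\pi_1X$. This is item \eqref{A:rel}.

\subsection{Cone-manifold structures on the filling}

For $\theta\in(0,2\pi]$, put $\beta=\theta/2m$. The identification $P_\beta^*\cong P^*_{\pi/m}$ extends to the ridge, so we may write $X=P_\beta(\Phi)$. We glue the copies of $P_\beta$ by means of its reflections. Let $x\in P_\beta$, and let $J$ be the set of facets containing $x$. By Proposition \ref{prop:free}, the copies of $P_\beta$ around a point of $X$ over $x$ are indexed by $(W_m)_J$.

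If $\{5,6\}\not\subset J$, the Cartan matrix of $J$ is diagonally conjugate to the standard one of the finite group $(W_m)_J$. The copies then tile a neighbourhood of $x$ in $\Sb(V)$, and we get a projective chart.

If $J=I\cup\{5,6\}$, we use the splitting $V=U\oplus E$. The reflections of $I$ act only on $U$, and their chambers tile it. The reflections $5$ and $6$ act only on $E$, as Euclidean reflections in the sides of a sector of angle $\beta$. The $2m$ copies of that sector form the cone $E_\theta$, so we get a chart with values in the singular model.

These charts define a cone-manifold structure $\sigma_\theta$. Its holonomy on $M$ is the restriction to $\Gamma_\infty$ of the representation of $W_\infty$ given by the reflections of $P_\beta$. By Proposition \ref{prop:path}, the holonomy and the developing map depend analytically on $\theta\in[0,2\pi]$, and are those of the hyperbolic structure at $\theta=0$. This proves item \eqref{A:cone}.

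If $\theta=2\pi/q$, then $P_\beta$ is a Coxeter polytope with group $W_{mq}$, which acts on $\Phi$ through $W_m$. By Proposition \ref{prop:Wm} and the first part of Lemma \ref{lem:cover}, the cone-manifold $P_\beta(\Phi)$ underlies a convex projective orbifold. This proves item \eqref{A:orb}, and Theorem \ref{thm:A} follows.

\section{The proof of Theorem \ref{thm:B}}\label{sec:B}

Fix $k\geq2$, and put $n=k+1\geq3$. We build a Coxeter polytope whose group $W'$ is Gromov-hyperbolic with $\chi(W')=k/96$, and then an action of $W'$ on $192$ flags.

\subsection{A spiral polygon}

We apply Section \ref{sec:product} to the symmetric matrix $A$ with
$$A_{12}=-2\cos(\pi/8),\qquad A_{23}=-1,\qquad A_{13}=0.$$
Here $\det A=2-2\sqrt2$ and $\kappa=1/\sqrt2$. Put
$$\varphi=\frac\pi n,\qquad\rho=\frac\kappa{2+\kappa}=\frac1{1+2\sqrt2}<\frac3{10}.$$
Since $2\cos\varphi\geq1$, there is a number $\lambda>3$ with $\rho(\lambda+1/\lambda)=2\cos\varphi$. Let $\varepsilon=\rho/\lambda<1/10$, so that $2\cos\varphi-\varepsilon=\rho\lambda$. Identify $E$ with $\mathbb C$, and set
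$$\zeta=\lambda e^{\mathrm i\varphi},\qquad\mu=\frac{\varepsilon-\cos\varphi}{\sin\varphi},\qquad\xi(e)=\operatorname{Re}e+\mu\operatorname{Im}e.$$

\begin{lemma}\label{lem:h}
The numbers $h(l)=\xi(\zeta^l)$ satisfy $h(0)=1$ and $h(\pm1)=\rho$. For $2\leq l\leq n$, we have $h(l)<-36/5$ and $h(-l)\leq2\rho/3$.
\end{lemma}

\begin{proof}
Let $S_l=\sin(l\varphi)/\sin\varphi$. The identity $\cos(l\varphi)=S_l\cos\varphi-S_{l-1}$ gives
$$h(l)=\lambda^l(\varepsilon S_l-S_{l-1}),\qquad h(-l)=\lambda^{-l}(\rho\lambda S_l-S_{l-1}).$$
The values at $0$ and $\pm1$ follow. For $2\leq l\leq n$, we have $S_{l-1}\geq1$, $S_l\leq2S_{l-1}$ and $S_l\leq l$. Hence $h(l)\leq-(1-2\varepsilon)\lambda^2<-36/5$ and $h(-l)\leq\rho\,l\,\lambda^{1-l}\leq2\rho/3$.
\end{proof}

We define outer sides $d_0,\ldots,d_n$ and one central side $f$ by
$$\xi_{d_j}(e)=\xi(\zeta^{-j}e),\quad\eta_{d_j}=(2+\kappa)\zeta^j,\qquad\xi_f(e)=-\operatorname{Im}e,\quad\eta_f=2(\mu-\mathrm i).$$

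\begin{proposition}\label{prop:Q}
The set $\Pi=\{\xi_f\leq0,\ \xi_{d_0}\leq1,\ldots,\xi_{d_n}\leq1\}$ is a compact polygon with sides $f,d_0,\ldots,d_n$ in cyclic order. The associated polytope $Q\cong\Delta\times\Pi$ is a Coxeter polytope. Its labels are
$$m_{12}=8,\qquad m_{23}=3,\qquad m_{3d_j}=3\quad(0\leq j\leq n),$$
together with $\infty$ for non-consecutive sides of $\Pi$, and $2$ for all the other pairs.
\end{proposition}

\begin{proof}
We have $\xi_{d_i}(\zeta^j)=h(j-i)$. By Lemma \ref{lem:h}, each of the $n+2$ points
$$1,\qquad\frac{\zeta^j+\zeta^{j+1}}{1+\rho}\quad(0\leq j<n),\qquad\zeta^n=-\lambda^n$$
satisfies all the inequalities, with equality in exactly two consecutive ones. These points are therefore the vertices of $\Pi$.

By Lemma \ref{lem:product}, it remains to compute the Cartan entries between sides of $\Pi$. For $d_i$ and $d_j$ the entry is $(2+\kappa)h(j-i)-\kappa$, which vanishes if $|j-i|=1$. If $j-i\geq2$, the two entries satisfy
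$$\alpha_{d_i}(b_{d_j})<-\tfrac52\cdot\tfrac{36}5=-18,\qquad\alpha_{d_j}(b_{d_i})\leq-\tfrac\kappa3<-\tfrac29,$$
so their product exceeds $4$. For $f$ and $d_j$, the entries are
$$\alpha_f(b_{d_j})=-(2+\kappa)\lambda^j\sin(j\varphi),\qquad\alpha_{d_j}(b_f)=-2(1+\mu^2)\lambda^{-j}\sin(j\varphi).$$
Both vanish for $j=0,n$, and both are negative otherwise. We have
$$(1+\mu^2)\sin^2\varphi=1-\varepsilon(2\cos\varphi-\varepsilon)=1-\rho^2,$$
so for $0<j<n$ their product is at least $2(2+\kappa)(1-\rho^2)>4$.
\end{proof}

\subsection{The Coxeter group $W'$}

Let $W'$ be the Coxeter group of $Q$, with generators $s_1,s_2,s_3,d_0,\ldots,d_n,f$.

\begin{proposition}\label{prop:W'}
Corollary \ref{cor:div} applies to $Q$. The group $W'$ is Gromov-hyperbolic, and $\chi(W')=k/96$.
\end{proposition}

\begin{proof}
A vertex of $Q$ is given by a pair in $\{1,2,3\}$ and a corner of $\Pi$. The types of the vertex groups are listed below, and they are all finite.
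$$\begin{array}{c|ccc}
&\{2,3\}&\{1,3\}&\{1,2\}\\\hline
\{d_j,d_{j+1}\}&D_4&A_1\times A_3&I_2(8)\times A_1\times A_1\\
\{d_0,f\},\ \{d_n,f\}&A_3\times A_1&A_1\times A_2\times A_1&I_2(8)\times A_1\times A_1
\end{array}$$
The minimal non-spherical subsets are thus $\{1,2,3\}$, which is not affine, and the pairs of non-consecutive sides. Such a pair contains some $d_j$, so it is not orthogonal to $\{1,2,3\}$. Two such pairs are never orthogonal, because $\Pi$ has at least five sides. By Theorem \ref{thm:MC}, the group $W'$ is Gromov-hyperbolic.

In \eqref{eq:chi}, adding $f$ to $J$ halves $c(J)$, and
\begin{align*}
c(\varnothing)&=1-\tfrac32+\big(\tfrac1{16}+\tfrac14+\tfrac16\big)=-\tfrac1{48},\\
c(\{d_j\})&=\tfrac12-\big(\tfrac24+\tfrac16\big)+\big(\tfrac1{32}+\tfrac1{12}+\tfrac1{24}\big)=-\tfrac1{96},\\
c(\{d_j,d_{j+1}\})&=\tfrac14-\big(\tfrac28+\tfrac1{24}\big)+\big(\tfrac1{64}+\tfrac1{48}+\tfrac1{192}\big)=0.
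\end{align*}
Hence $\chi(W')=-\frac1{48}+\frac1{96}+\frac{n+1}{96}-\frac2{192}=\frac{n-1}{96}$.
\end{proof}

\subsection{Pairing the facets of a hypercube}

We write $\bar p$ for $-p$. Let $\Phi'$ be the set of the $192$ words $y=y_1y_2y_3y_4$ obtained by ordering $1,2,3,4$ and putting bars on an even number of letters. We define signed permutations $g_p$ and $\iota$ by listing the images of $1,2,3,4$:
$$\begin{array}{c|cccccccc}
p&1&2&\bar1&\bar2&3&\bar3&4&\bar4\\\hline
g_p&3421&\bar4\bar3\bar1\bar2&\bar431\bar2&\bar34\bar21&4312&\bar3\bar4\bar2\bar1&3\bar42\bar1&4\bar3\bar12
\end{array}\qquad\iota=21\bar3\bar4.$$
Each has an even number of bars and an odd underlying permutation. The map $p\mapsto p^*=g_p(p)$ is the involution
\begin{equation}\label{eq:pairs}
1\leftrightarrow3,\qquad2\leftrightarrow\bar3,\qquad\bar1\leftrightarrow4,\qquad\bar2\leftrightarrow\bar4.
\end{equation}
From the table, $g_{p^*}=g_p^{-1}$ and $\iota g_p\iota=g_{\iota(p)}$. Consider the following involutions of $\Phi'$:
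$$s_2y=y_2y_1y_3y_4,\qquad s_3y=y_1y_3y_2y_4,\qquad d^+y=y_1y_2y_4y_3,\qquad d^-y=y_1y_2\bar y_4\bar y_3.$$
They form the regular action of the Coxeter group of type $D_4$. Let $d_j$ act as $d^+$ for even $j$, and as $d^-$ for odd $j$. Let $s_1$ apply $g_{y_1}$ to each letter, and let $f$ apply $\iota$ to each letter.

Then $s_1$ is an involution commuting with $s_3$ and $d^\pm$, and $f$ is an involution commuting with all the others. Every generator reverses the sign of the underlying permutation of $y$. The only relation of $W'$ left to check is $(s_2s_1)^8=1$.

\begin{lemma}\label{lem:octagon}
We have $(s_2s_1)^8=1$ on $\Phi'$. The dihedral group $\langle s_1,s_2\rangle$ of order $16$ acts freely on the $48$ possible beginnings $y_1y_2$. Of its three orbits, only that of $12$ is preserved by $\iota$.
\end{lemma}

\begin{proof}
Here are two cycles of $s_2s_1$, where $s_1$ acts first:
\begin{gather*}
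1234\mapsto4321\mapsto2\bar1\bar43\mapsto4\bar32\bar1\mapsto\bar2\bar1\bar4\bar3\mapsto3\bar4\bar12\mapsto\bar21\bar43\mapsto\bar3\bar4\bar1\bar2\mapsto1234,\\
1324\mapsto2341\mapsto\bar1\bar3\bar2\bar4\mapsto\bar14\bar32\mapsto\bar24\bar13\mapsto1\bar43\bar2\mapsto\bar132\bar4\mapsto1432\mapsto1324.
\end{gather*}
The image of the second cycle under $f$ is a third one. In these three cycles, each of the $24$ unordered pairs $\{y_1,y_2\}$ occurs exactly once.

The fixed set of $(s_2s_1)^8$ contains the three cycles, and is invariant under $s_2$ and $d^\pm$. Since $\langle d^+,d^-\rangle$ is transitive on the flags with a given beginning, this fixed set is all of $\Phi'$. Each cycle gives an orbit of $16$ beginnings, so the action on beginnings is free. By construction, $\iota$ exchanges the second and third orbits.
\end{proof}

\begin{proposition}\label{prop:free'}
The vertex groups of $W'$ act freely on $\Phi'$.
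\end{proposition}

\begin{proof}
We go through the columns of the table in the proof of Proposition \ref{prop:W'}.

The group $\langle s_2,s_3,d^+,d^-\rangle$ acts freely. Its subgroup $\langle s_2,s_3,d^\pm\rangle$ preserves the set $\{y_1,y_2,y_3,\pm y_4\}$. This set contains exactly one of $3$ and $\bar3$, so $f$ changes it. Hence $\langle s_2,s_3,d^\pm\rangle\times\langle f\rangle$ acts freely.

The group $\langle s_3,d^+,d^-\rangle$ acts freely and fixes $y_1$. By \eqref{eq:pairs}, the letters $p$, $p^*$ and $\iota(p)$ are always distinct, so each of $s_1$, $f$ and $s_1f$ changes $y_1$. This settles the second column.

The group $\langle s_1,s_2\rangle\times\langle d^+,d^-\rangle$ acts freely, by Lemma \ref{lem:octagon} and because $d^\pm$ fix the beginning. Finally, suppose that $fud$ fixes a flag $y$, with $u\in\langle s_1,s_2\rangle$ and $d\in\{1,d^+,d^-\}$. Then $\iota$ preserves the orbit of $y_1y_2$. After conjugating by an element of $\langle s_1,s_2\rangle$, we may thus assume that $y_1y_2=12$. Both $fu$ and $fs_2$ fix this beginning, so $u=s_2$ by Lemma \ref{lem:octagon}. But $fs_2$ replaces $y_3y_4$ with $\bar y_3\bar y_4$, and none of $1,d^+,d^-$ undoes that. This is a contradiction.
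\end{proof}

\subsection{The strictly convex manifold}

By Lemma \ref{lem:cover} and Propositions \ref{prop:W'} and \ref{prop:free'}, the space $Y=Q(\Phi')$ is a closed orientable convex projective manifold with
$$\chi(Y)=192\cdot\frac k{96}=2k.$$
Its fundamental group has finite index in $W'$, so it is Gromov-hyperbolic. By Benoist's theorem \cite[Th\'eor\`eme 1.1]{Be1}, the manifold $Y$ is strictly convex. This proves Theorem \ref{thm:B}.

\begin{remark}
The construction cannot give $\chi=2$. For $n=2$ the polygon would be a quadrilateral, and the commuting infinite dihedral groups $\langle d_0,d_2\rangle$ and $\langle d_1,f\rangle$ would produce a copy of $\Z^2$ in $W'$.
\end{remark}

\end{document}
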